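\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\BE}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
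\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[A short proof of the Auslander correspondence for DG-algebras]{A short proof of the Auslander correspondence\\ for proper connective DG-algebras via the cone of a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mochizuki's bijection between representation-finite and Auslander $d$-truncated proper connective DG-algebras. Both directions are read off from one functor, the cone of the unit of a tensor--Hom adjunction. The lowest degree in which this cone has cohomology counts the steps for which an object can be coresolved by a given injective. Beyond the definitions, the proof uses only standard facts on derived categories of DG-algebras.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Auslander showed that the module categories with finitely many indecomposable objects can be recognized by two homological inequalities.

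\begin{fact}[\cite{Aus71}]
Taking the endomorphism algebra of an additive generator of $\operatorname{mod}\Lambda$ identifies the following, up to Morita equivalence:
\begin{enumerate}
\item representation-finite finite-dimensional algebras $\Lambda$;
\item finite-dimensional algebras $\Gamma$ with $\gldim\Gamma\le 2\le\domdim\Gamma$.
\end{enumerate}
\end{fact}

Iyama extended this to cluster tilting modules \cite{Iya07}, and there are versions for exact DG-categories \cite{Che25} and for higher stable DG-categories \cite{Tom26}. Hanihara studies truncations of DG-categories as analogues of Auslander algebras \cite{Han26}. Our subject is the version due to Mochizuki \cite{Moc26}, in which modules are replaced by DG-modules with cohomology in $d$ consecutive degrees.

Fix a field $k$ and an integer $d\ge1$. For brevity, a \emph{$d$-truncated DG-algebra} is always proper and connective: its total cohomology is finite-dimensional and lies in degrees $[1-d,0]$.

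\begin{definition}[$=$ Definitions~\ref{dfn:H}, \ref{dfn:morita} and \ref{dfn:aus}]
For such an algebra $A$, the objects of $\cD(A)$ satisfying the same cohomological condition form the \emph{$d$-extended module category} $\cH_A$, which has a canonical connective DG-enhancement $\sH_A$. One calls $A$ \emph{representation-finite} if $\cH_A$ has an additive generator, and \emph{Auslander} if
\[
\gldim\cH_A\le d+1\le\domdim\cH_A .
\]
\emph{Morita equivalence} means quasi-equivalence of the DG-categories $\sH_A$.
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[\cite{Moc26}; $=$ Theorem~\ref{thm:main}]
The following are in bijection:
\begin{itemize}
\item[(i)] representation-finite $d$-truncated DG-algebras $\Lambda$, up to Morita equivalence;
\item[(ii)] Auslander $d$-truncated DG-algebras $\Gamma$, up to Morita equivalence.
\end{itemize}
One sends $\Lambda$ to $\tau^{\le0}\mathbb{R}\!\End_\Lambda(M)$, where $\add M=\cH_\Lambda$. The inverse sends $\Gamma$ to $\tau^{\le0}\mathbb{R}\!\End_\Gamma(Q)$, where $\add Q$ is the category of projective-injective objects of $\cH_\Gamma$.
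\end{theorem}

Here is the argument. Either side of the correspondence provides a $\Gamma$-$\Lambda$-bimodule $M$ whose shifted $k$-dual $Q$ is injective in $\cH_\Gamma$. Consider the triangle
\[
X\longrightarrow \mathbb{R}\!\Hom_\Lambda(M,X\otimes^{\mathbb L}_\Gamma M)\longrightarrow CX\dashrightarrow
\]
and the subcategory $\cC_{d+1}\subset\cH_\Gamma$ of those $X$ for which $CX$ has cohomology only in positive degrees. By adjunction, $\cC_{d+1}$ is equivalent to $\cH_\Lambda$. Since $C$ kills $Q$, each step of a coresolution by $\add Q$ just shifts $CX$. A short induction then shows that $\cC_{d+1}$ consists of the objects for which $d+1$ such steps are possible. It follows that each side of the correspondence amounts to the equality
\[
\cC_{d+1}=\add\Gamma .
\]

To our knowledge, the only earlier proof is the one in \cite{Moc26}. Table~\ref{tab} compares the two. Nothing in its middle column is used here.

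\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{3.2cm}|>{\raggedright\arraybackslash}p{7.6cm}|>{\raggedright\arraybackslash}p{3.4cm}|}
\hline
Step & Tools in \cite{Moc26} & This paper\\ \hline
$\gldim\cH_\Gamma\le d+1$ & Auslander--Reiten conflations and sink morphisms \cite{MP26}, $n$-monomorphisms \cite{Moc25}, resolutions of simple modules, comparison of $\gldim\Gamma$ with $\gldim\cH_\Gamma$ & Proposition~\ref{prop:depth}(1)\\ \hline
$\domdim\cH_\Gamma\ge d+1$ & categories of $(d+1)$-term copresentations \cite{MP26}, and their translation into conflations & Proposition~\ref{prop:depth}(2)\\ \hline
from (ii) to (i) & self-duality of $d$-Auslander categories \cite{Che25}, comparison of presentations over $\Gamma$ and $\Lambda$ & Proposition~\ref{prop:depth}(2) again\\ \hline
\end{tabular}
\medskip
\caption{The two proofs. In the last column, $\cH_\Lambda$ is identified with $\cC_{d+1}$ by Proposition~\ref{prop:equiv}.}
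\label{tab}
\end{table}

The ideas have classical precedents. For $d=1$, the relation between dominant dimension, double centralizers and extension groups goes back to M\"uller \cite{Mul68}. Modules copresented or coresolved by a fixed injective are treated in \cite{Aus74,APT92}, and a formulation through the counit is in \cite[\S3.1]{Cru22}. Proposition~\ref{prop:depth}(1) imitates the depth lemma of commutative algebra. In the DG-setting, the truncated Hom functor is already used in \cite{Moc26}, which also proves a dual counterpart, phrased with projective presentations, of our description of $\cH_\Lambda$ inside $\cH_\Gamma$. What we add is the use of the untruncated cone $C$, which controls both homological dimensions in both directions. The contents of Section~\ref{sec:prelim} are known (see \cite{MP26,Moc26}), and we prove its lemmas so that the argument does not rely on those papers.

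\section{\texorpdfstring{Extended module categories of $d$-truncated DG-algebras}{Extended module categories of d-truncated DG-algebras}}\label{sec:prelim}

Modules are right DG-modules, and left $A$-modules are regarded as $A\op$-modules. We write $\Hom_A$ for morphisms in the derived category $\cD(A)$ and $\Hom^\bullet_A$ for the Hom complex of two DG-modules. The DG-category of K-projective modules is $\sD(A)$. For DG-algebras and DG-categories, $\simeq$ denotes a chain of quasi-isomorphisms or quasi-equivalences. We put $D=\Hom^\bullet_k(-,k)$ and $D_d=D(-)[d-1]$.

\subsection{The notion of extended module categories}

We take the following standard facts for granted.

\begin{fact}[{\cite{Kel94,Kel06}, \cite[Chapter~III]{BR07}}]\label{fact}
Let $A$ be a DG-algebra over $k$.
\begin{enumerate}
\item Every module has a K-projective and a K-injective resolution, and idempotents split in $\cD(A)$. Every bimodule has a resolution that is K-projective on each side.
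\item The functor $D$ is a duality between the objects of $\cD(A)$ and of $\cD(A\op)$ with finite-dimensional total cohomology. Moreover, $\Hom^\bullet_A(X,DA)\cong DX$ naturally in $X$.
\item If $A$ is connective, the subcategories $\cD^{\le0}$ and $\cD^{\ge0}$ defined by vanishing of cohomology form a $t$-structure on $\cD(A)$ with heart $\operatorname{Mod}H^0A$.
\item If $G\in\sD(A)$ generates the same thick subcategory as $A$, and $B\simeq\Hom^\bullet_A(G,G)$, then there is a quasi-equivalence $\sD(A)\simeq\sD(B)$ taking $G$ to $B$. It induces a triangle equivalence of derived categories.
\end{enumerate}
\end{fact}

From now on $A$ and $B$ are $d$-truncated DG-algebras. We replace every $d$-truncated DG-algebra by its quasi-isomorphic subalgebra $\tau^{\le0}$, so that it vanishes in positive degrees.

\begin{definition}\label{dfn:H}
Let $\cH_A\subset\cD(A)$ be the full subcategory of objects whose total cohomology is finite-dimensional and lies in degrees $[1-d,0]$. Let $\sH_A\subset\tau^{\le0}\sD(A)$ be the full DG-subcategory on such objects. For $X\in\sH_A$, put
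\[
\End_A(X):=\sH_A(X,X)=\tau^{\le0}\mathbb{R}\!\End_A(X).
\]
We call $A$ \emph{representation-finite} if $\cH_A=\add M$ for some object $M$.
\end{definition}

Being closed under extensions, $\cH_A$ is extriangulated \cite{NP19}. A \emph{conflation} is a triangle $X\to Y\to Z\dashrightarrow$ with $X,Y,Z\in\cH_A$. Its first map is an \emph{inflation} and its second a \emph{deflation}. The extension groups are $\BE^1(Z,X)=\Hom_A(Z,X[1])$. An object $P$ is \emph{projective} if $\BE^1(P,-)=0$, that is, if every deflation onto $P$ splits. \emph{Injective} objects are defined dually.

\begin{lemma}\label{lem:basic}
The following hold in $\cH_A$.
\begin{enumerate}
\item A morphism $f$ is an inflation if and only if $H^{1-d}f$ is injective, and a deflation if and only if $H^0f$ is surjective.
\item The projectives form $\add A$ and the injectives form $\add D_dA$. Every object admits a deflation from a projective and an inflation into an injective.
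\item For $X,Y\in\cH_A$, the space $\Hom_A(X,Y[i])$ is finite-dimensional for all $i$ and zero for $i\le-d$. In particular, $\cH_A$ is Krull--Schmidt and $\End_A(X)$ is a $d$-truncated DG-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the long exact cohomology sequence.

(2) We have $\Hom_A(A,X[i])=H^iX$ and $\Hom_A(X,D_dA[i])=DH^{1-d-i}X$. Taking $i=1$ shows that $A$ is projective and $D_dA$ is injective. Taking $i=0$ and choosing bases gives, by (1), a deflation $A^r\to X$ and an inflation $X\to(D_dA)^s$. The first splits if $X$ is projective, and the second if $X$ is injective.

(3) For $i\le-d$ we have $X\in\cD^{\le0}$ and $Y[i]\in\cD^{\ge1}$, which gives the vanishing. A conflation $X'\to A^r\to X$ yields an exact sequence
$\Hom_A(X',Y[i-1])\to\Hom_A(X,Y[i])\to(H^iY)^r$,
so finiteness follows by induction on $i$.
\end{proof}

\subsection{The notion of Morita equivalence}

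\begin{definition}\label{dfn:morita}
The algebras $A$ and $B$ are \emph{Morita equivalent}, written $A\sim B$, if $\sH_A\simeq\sH_B$. We denote by $\sP_A\subset\sH_A$ the full DG-subcategory of projective objects.
\end{definition}

\begin{lemma}[Yoneda]\label{lem:yoneda}
Let $\sA$ be a DG-category concentrated in non-positive degrees. Suppose that $H^0\sA$ is additive, idempotent complete and equal to $\add M$, and that $E=\sA(M,M)$ is $d$-truncated. Then each $\sA(M,X)$ is a K-projective module in $\add E$, the maps
\[
\sA(X,Y)\longrightarrow\Hom^\bullet_E\bigl(\sA(M,X),\sA(M,Y)\bigr)
\]
are quasi-isomorphisms, and $\sA(M,-)\colon\sA\to\sP_E$ is a quasi-equivalence.
\end{lemma}
\begin{proof}
The first two claims are clear for $X=Y=M$, and they pass to finite direct sums and summands in $H^0\sA$. The functor reaches all of $\add E$ because idempotents split in $H^0\sA$.
\end{proof}

\begin{lemma}\label{lem:morita}
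We have $A\sim B$ if and only if $\sP_A\simeq\sP_B$. In this case some triangle equivalence $\cD(A)\to\cD(B)$ identifies $\cH_A$ with $\cH_B$.
\end{lemma}
\begin{proof}
For $X,Z\in\sH_A$, the $t$-structure gives
\[
H^{1-d}\sH_A(X,Z)=\Hom_A(X,Z[1-d])=\Hom_{H^0A}(H^0X,H^{1-d}Z).
\]
Every finite-dimensional $H^0A$-module occurs as $H^{1-d}Z$. So by Lemma~\ref{lem:basic}(1), $f$ is a deflation if and only if $H^{1-d}\sH_A(f,Z)$ is injective for all $Z$. Hence a quasi-equivalence $\sH_A\simeq\sH_B$ matches the deflations, and therefore the projectives. This gives $\sP_A\simeq\sP_B$.

Conversely, suppose $\sP_A\simeq\sP_B$, and let $G\in\sP_A$ correspond to $B$. Then $\add G=\add A$ and $B\simeq\End_A(G)\simeq\Hom^\bullet_A(G,G)$. Let $\Phi$ be the equivalence of Fact~\ref{fact}(4). The space $H^i(\Phi X)\cong\Hom_A(G,X[i])$ is zero, respectively finite-dimensional, exactly when $H^iX$ is. Thus $\Phi$ identifies $\cH_A$ with $\cH_B$ and induces $\sH_A\simeq\sH_B$.
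\end{proof}

\section{Auslander correspondence via the cone of the unit}

\subsection{Homological dimensions of extended module categories}

For $T\in\cH_A$, let $\Sub^nT$ be the full subcategory of objects $X_0\in\cH_A$ that admit conflations
\begin{equation}\label{eq:sub}
X_j\to T_j\to X_{j+1}\dashrightarrow\qquad(0\le j<n)\qquad\text{with } T_j\in\add T .
\end{equation}
Thus $\Sub^0T=\cH_A$, and $\Sub^nA$ consists of the $n$-th syzygies.

Since $\cH_A$ has enough projectives, its higher extension groups are given by dimension shifting \cite{GNP26}: one has $\BE^{i+1}(Z,-)\cong\BE^i(X,-)$ for $i\ge1$ and any conflation $X\to P\to Z$ with $P$ projective.

\begin{definition}\label{dfn:aus}
Let $Q$ be an additive generator of the projective-injective objects of $\cH_A$, for instance the sum of the injective indecomposable summands of $A$. We write $\gldim\cH_A\le n$ if $\BE^i=0$ for all $i>n$, and $\domdim\cH_A\ge n$ if $A\in\Sub^nQ$. Following \cite{Moc26}, we call $A$ \emph{Auslander} if $\gldim\cH_A\le d+1\le\domdim\cH_A$.
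\end{definition}

\begin{lemma}\label{lem:gldim}
We have $\gldim\cH_A\le n$ if and only if $\Sub^nA\subset\add A$.
\end{lemma}
\begin{proof}
Conflations \eqref{eq:sub} with $T=A$ give $\BE^{n+i}(X_n,-)\cong\BE^i(X_0,-)$ for all $i\ge1$. These all vanish exactly when $X_0$ is projective, and every object of $\cH_A$ occurs as $X_n$.
\end{proof}

\subsection{Schur bimodules and the cone of the unit}

Let $\Gamma$ and $\Lambda$ be $d$-truncated DG-algebras. The next definition is modelled on $M=\Gamma e$ and $\Lambda=e\Gamma e$ for an idempotent $e$.

\begin{definition}
A DG $\Gamma$-$\Lambda$-bimodule $M$ is a \emph{Schur bimodule} if $M\in\add\Gamma$ in $\cD(\Gamma\op)$ and right multiplication $H^i\Lambda\to\Hom_{\Gamma\op}(M,M[i])$ is bijective for all $i\in\mathbb Z$.
\end{definition}

In this subsection we fix a Schur bimodule $M$ and put $Q:=D_dM$. Since $M\in\add\Gamma$, we have $M\in\cH_\Lambda$, and $Q$ is an injective object of $\cH_\Gamma$. Passing to a resolution, we assume that $M$ is K-projective on each side. Then the adjoint DG-functors
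\[
\pi:=-\otimes_\Gamma M\qquad\text{and}\qquad R:=\Hom^\bullet_\Lambda(M,-)
\]
preserve acyclic modules, and so give an adjoint pair between $\cD(\Gamma)$ and $\cD(\Lambda)$.

\begin{lemma}\label{lem:adj}
The following hold.
\begin{enumerate}
\item The functor $\pi$ is $t$-exact and sends $\cH_\Gamma$ to $\cH_\Lambda$.
\item The functor $R$ preserves $\cD^{\ge n}$ for all $n$, the functor $\tau^{\le0}R$ sends $\cH_\Lambda$ to $\cH_\Gamma$, and $R(D_d\Lambda)\cong Q$.
\item The counit $\pi RN\to N$ is an isomorphism for all $N\in\cD(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As a left $\Gamma$-module, $M$ is a summand of some $\Gamma^r$ up to homotopy. So $H^i(\pi X)$ is a summand of the vector space $(H^iX)^r$.

(2) We have $H^i(RN)=\Hom_\Lambda(M,N[i])$ with $M\in\cH_\Lambda$. The three claims follow from the $t$-structure, Lemma~\ref{lem:basic}(3) and Fact~\ref{fact}(2), respectively.

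(3) We may take $N$ to be K-injective. For a left $\Gamma$-module $L$, consider the natural map
\[
\theta_L\colon RN\otimes_\Gamma L\to\Hom^\bullet_\Lambda\bigl(\Hom^\bullet_{\Gamma\op}(L,M),N\bigr),\qquad
f\otimes l\mapsto\bigl(g\mapsto(-1)^{|g||l|}f(g(l))\bigr).
\]
It is an isomorphism for $L=\Gamma$, hence a quasi-isomorphism for $L=M$. The counit is $\theta_M$ followed by restriction along the quasi-isomorphism of $\Lambda$-modules $\Lambda\to\Hom^\bullet_{\Gamma\op}(M,M)$. This restriction is a quasi-isomorphism because $N$ is K-injective.
\end{proof}

Let $CX$ be the mapping cone of the unit $\eta_X\colon X\to R\pi X$. As $\eta$ is a natural map of DG-modules, $C$ is a DG-functor. It preserves acyclic modules, so it induces a triangle functor on $\cD(\Gamma)$. By Lemma~\ref{lem:adj}(3) and the triangle identity, $\eta_{RN}$ is invertible in $\cD(\Gamma)$ for every $N$. Taking $N=D_d\Lambda$ gives
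\[
CQ=0 .
\]

\begin{definition}
For $n\ge0$, put $\cC_n:=\{X\in\cH_\Gamma\mid CX\in\cD^{\ge n-d}\}$.
\end{definition}

These subcategories decrease with $n$ and are closed under finite direct sums and summands. Also $\cC_0=\cH_\Gamma$, since $X$ and $R\pi X$ both lie in $\cD^{\ge1-d}$ when $X\in\cH_\Gamma$.

\begin{proposition}\label{prop:equiv}
An object $X\in\cH_\Gamma$ lies in $\cC_{d+1}$ if and only if $H^i(\eta_X)$ is bijective for all $i\le0$. The functor $\pi$ restricts to an equivalence $\cC_{d+1}\to\cH_\Lambda$.
\end{proposition}
\begin{proof}
The first claim follows from the long exact sequence, as $H^1X=0$. For $X\in\cH_\Gamma$ and $N\in\cH_\Lambda$ we have
\[
\Hom_\Lambda(\pi X,N)\cong\Hom_\Gamma(X,RN)\cong\Hom_\Gamma(X,\tau^{\le0}RN),
\]
so $\tau^{\le0}R$ is right adjoint to $\pi\colon\cH_\Gamma\to\cH_\Lambda$. The counit $\pi\tau^{\le0}RN\cong\tau^{\le0}\pi RN\to N$ is invertible by Lemma~\ref{lem:adj}(1) and (3). Hence $\pi$ restricts to an equivalence onto $\cH_\Lambda$ from the objects whose unit $X\to\tau^{\le0}R\pi X$ is invertible. By the first claim, these form $\cC_{d+1}$.
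\end{proof}

The following is the key step.

\begin{proposition}\label{prop:depth}
For every $n\ge0$:
\begin{enumerate}
\item if $T\in\cC_n$, then $\Sub^nT\subset\cC_n$;
\item $\cC_n=\Sub^nQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ all the categories equal $\cH_\Gamma$. Let $n\ge1$.

(1) Given $X\in\Sub^nT$, take a conflation $X\to T_0\to Y$ with $T_0\in\add T$ and $Y\in\Sub^{n-1}T$. By induction $Y\in\cC_{n-1}$. The outer terms of the triangle
\[
(CY)[-1]\to CX\to CT_0\dashrightarrow
\]
therefore lie in $\cD^{\ge n-d}$, and so does $CX$.

(2) Since $CQ=0$, part (1) gives $\Sub^nQ\subset\cC_n$. Conversely, let $X\in\cC_n$. Choose an inflation $u\colon\pi X\to I$ in $\cH_\Lambda$ with $I\in\add D_d\Lambda$, and consider
\[
X\xrightarrow{\ \eta_X\ }R\pi X\xrightarrow{\ Ru\ }RI\in\add Q .
\]
Both maps have their cones in $\cD^{\ge1-d}$: the first because $n\ge1$, the second by Lemma~\ref{lem:adj}(2). So both are injective on $H^{1-d}$, and by Lemma~\ref{lem:basic}(1) their composite extends to a conflation $X\to RI\to Y$ in $\cH_\Gamma$. As $C(RI)=0$, we get $CY\cong(CX)[1]\in\cD^{\ge n-1-d}$. By induction $Y\in\Sub^{n-1}Q$, and hence $X\in\Sub^nQ$.
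\end{proof}

We can now treat both directions of the correspondence together.

\begin{proposition}\label{prop:main}
For a Schur bimodule $M$ and $Q=D_dM$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cH_\Lambda=\add M$, and left multiplication $H^i\Gamma\to\Hom_\Lambda(M,M[i])$ is bijective for all $i\le0$.
\item[(b)] $\cC_{d+1}=\add\Gamma$.
\item[(c)] $\Gamma$ is Auslander, and $\add Q$ is the category of projective-injective objects of $\cH_\Gamma$.
\end{itemize}
When they hold, left multiplication is a quasi-isomorphism of DG-algebras $\Gamma\to\End_\Lambda(M)$.
\end{proposition}
\begin{proof}
(a)$\Leftrightarrow$(b). We have $\pi\Gamma=M$, and $\eta_\Gamma\colon\Gamma\to\Hom^\bullet_\Lambda(M,M)$ is left multiplication. By Proposition~\ref{prop:equiv}, the second condition in (a) says that $\Gamma\in\cC_{d+1}$. When it holds, the equivalence $\pi\colon\cC_{d+1}\to\cH_\Lambda$ shows that $\cC_{d+1}=\add\Gamma$ if and only if $\cH_\Lambda=\add M$.

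(b)$\Rightarrow$(c). The injective object $Q$ lies in $\cC_{d+1}$, so it is also projective. Proposition~\ref{prop:depth} gives
\[
\Sub^{d+1}\Gamma\ \subset\ \cC_{d+1}\ =\ \add\Gamma\ =\ \Sub^{d+1}Q .
\]
Thus $\gldim\cH_\Gamma\le d+1$ by Lemma~\ref{lem:gldim}, and $\domdim\cH_\Gamma\ge d+1$. By the last equality, any projective-injective object has an inflation into an object of $\add Q$. This inflation splits, so the object lies in $\add Q$.

(c)$\Rightarrow$(b). By Proposition~\ref{prop:depth}(2), the projectivity of $Q$ and Lemma~\ref{lem:gldim},
\[
\Gamma\ \in\ \Sub^{d+1}Q\ =\ \cC_{d+1}
\qquad\text{and}\qquad
\Sub^{d+1}Q\ \subset\ \Sub^{d+1}\Gamma\ \subset\ \add\Gamma .
\]
Since $\cC_{d+1}$ is closed under finite direct sums and summands, it equals $\add\Gamma$.

The final assertion restates the second condition in (a).
\end{proof}

\subsection{The bijection on Morita equivalence classes}

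\begin{theorem}[\cite{Moc26}]\label{thm:main}
The following are in bijection:
\begin{itemize}
\item[(i)] representation-finite $d$-truncated DG-algebras $\Lambda$, up to Morita equivalence;
\item[(ii)] Auslander $d$-truncated DG-algebras $\Gamma$, up to Morita equivalence.
\end{itemize}
The bijection sends $\Lambda$ to $\End_\Lambda(M)$ for any additive generator $M$ of $\cH_\Lambda$. Its inverse sends $\Gamma$ to $\End_\Gamma(Q)$ for any additive generator $Q$ of the projective-injective objects of $\cH_\Gamma$.
\end{theorem}

To apply Proposition~\ref{prop:main}, we exhibit a Schur bimodule on each side.

\subsubsection{From (i) to (ii)}

\begin{proposition}\label{prop:1to2}
If $\cH_\Lambda=\add M$, then $\Gamma:=\End_\Lambda(M)$ is Auslander and $\sH_\Lambda\simeq\sP_\Gamma$.
\end{proposition}
\begin{proof}
Take $M$ to be K-projective over $\Lambda$, so that it is a $\Gamma$-$\Lambda$-bimodule. The algebra $\Gamma$ is $d$-truncated by Lemma~\ref{lem:basic}(3), and $\sH_\Lambda\simeq\sP_\Gamma$ by Lemma~\ref{lem:yoneda}. Now apply Lemma~\ref{lem:yoneda} to $(\sH_\Lambda)\op$ with $X=Y=\Lambda$. Since $\sH_\Lambda(\Lambda,\Lambda)=\Lambda$ and $\sH_\Lambda(\Lambda,M)=\tau^{\le0}M$, it says that $\tau^{\le0}M$ is a Schur bimodule. So is the quasi-isomorphic bimodule $M$. Condition (a) of Proposition~\ref{prop:main} holds by construction, and hence so does (c).
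\end{proof}

\subsubsection{From (ii) to (i)}

\begin{proposition}\label{prop:2to1}
Let $\Gamma$ be Auslander, let $Q$ be an additive generator of the projective-injective objects of $\cH_\Gamma$, and put $\Lambda:=\End_\Gamma(Q)$ and $M:=D_dQ$. Then $\cH_\Lambda=\add M$ and $\Gamma\simeq\End_\Lambda(M)$.
\end{proposition}
\begin{proof}
The algebra $\Lambda$ is $d$-truncated by Lemma~\ref{lem:basic}(3). Take $Q$ to be K-projective over $\Gamma$, so that it is a $\Lambda$-$\Gamma$-bimodule. It lies in $\add D_d\Gamma$. Left multiplication $H^i\Lambda\to\Hom_\Gamma(Q,Q[i])$ is bijective for $i\le0$ by definition, and for $i>0$ both sides vanish because $Q\in\add\Gamma$. Under the duality $D_d$, these properties say that $M$ is a Schur bimodule. As $D_dM\cong Q$, condition (c) of Proposition~\ref{prop:main} holds, and hence so does (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
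Let $\cH_\Lambda=\add M$ and $\cH_{\Lambda'}=\add M'$. By Proposition~\ref{prop:1to2}, the algebras $\Gamma=\End_\Lambda(M)$ and $\Gamma'=\End_{\Lambda'}(M')$ are Auslander. The same proposition and Lemma~\ref{lem:morita} give
\[
\Lambda\sim\Lambda'\iff\sH_\Lambda\simeq\sH_{\Lambda'}\iff\sP_\Gamma\simeq\sP_{\Gamma'}\iff\Gamma\sim\Gamma' .
\]
So the map from (i) to (ii) is well defined and injective. By Proposition~\ref{prop:2to1}, it sends the class of $\End_\Gamma(Q)$ to that of $\Gamma$, for every Auslander $\Gamma$ and every choice of $Q$. Thus it is bijective, with the stated inverse.
\end{proof}

\begin{remark}
For Auslander $\Gamma$ we have shown that $\add\Gamma=\Sub^{d+1}Q$. So the notion of an Auslander algebra is unchanged if the coresolution is required of every projective object, as in \cite{Che25}. With Lemma~\ref{lem:morita}, this shows that being Auslander is a Morita invariant.
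\end{remark}

The recognition result of \cite{Moc26} follows as well.

\begin{cor}
Let $\sA$ be a connective DG-category such that $H^0\sA$ is additive and idempotent complete. Then $\sA\simeq\sH_\Lambda$ for some representation-finite $d$-truncated DG-algebra $\Lambda$ if and only if $H^0\sA=\add M$ for some $M$ such that $\sA(M,M)$ is an Auslander $d$-truncated DG-algebra.
\end{cor}
\begin{proof}
We may replace $\sA$ by $\tau^{\le0}\sA$. Necessity follows from Proposition~\ref{prop:1to2}. For sufficiency, put $\Gamma=\sA(M,M)$ and take $\Lambda$ from Proposition~\ref{prop:2to1}. Then $\sA\simeq\sP_\Gamma\simeq\sH_\Lambda$ by Lemma~\ref{lem:yoneda} and Proposition~\ref{prop:1to2}.
\end{proof}

We close by following the cone through the smallest non-classical case.

\begin{example}
Let $d=2$, $\Lambda=k$ and $M=k\oplus k[1]$. Then $\Gamma$ is the path algebra of a quiver with two vertices joined by one arrow of degree $-1$. Let $S_1$ and $S_2$ be the simple $H^0\Gamma$-modules attached to the summands $k$ and $k[1]$. The cohomology of $Rk$ is $S_1$ in degree $0$ and $S_2$ in degree $1$. The indecomposable projectives are $S_1=\tau^{\le0}Rk$ and $Q=R(k[1])$. Thus $CS_1=S_2[-1]$, and $S_1$ lies in $\cC_3$ but not in $\cC_4$. The three steps predicted by Proposition~\ref{prop:depth} are
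\[
S_1\to0\to S_1[1]\dashrightarrow,\qquad S_1[1]\to Q\to S_2\dashrightarrow,\qquad S_2\to0\to S_2[1]\dashrightarrow .
\]
On their end terms $C$ takes the values $S_2$, $S_2[1]$ and $S_2[2]$. No fourth step exists, so $\domdim\cH_\Gamma=3$.
\end{example}

\end{document}
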